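\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Dp}{\Delta_{\mathbb G,\,p}\,}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathbf W}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Liouville theorems on Carnot groups]
{Sharp Liouville theorems for quasilinear Lane--Emden equations on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: Primary 35H20, 35B53; Secondary 35J92, 35B45}

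\begin{abstract}
We study positive solutions of $-\Delta_{\mathbb G,\,p}\,u=u^q$ on a Carnot group $\mathbb G$ of homogeneous dimension $M$. On every group of step two, and for $M/2\le p<M$, we prove that an entire solution exists if and only if $q\ge \frac{Mp}{M-p}-1$. This is the analogue of the theorems of Gidas--Spruck and Serrin--Zou, and on the first Heisenberg group it covers all $2\le p<4$. For smaller $p$ in step two, and for the sub-Laplacian on groups of any step, we prove nonexistence for subcritical $q<\frac{(M-1)(p-1)}{M-1-p}$, and existence for all critical and supercritical $q$. No symmetry, energy bound or decay is assumed. We also obtain universal a priori bounds and two-sided estimates at isolated singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the quasilinear Lane--Emden equation
\begin{equation}\label{LE}
-\Dp u=u^q
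\end{equation}
on a Carnot group $\G$. We ask for which exponents $q$ it has a positive solution on the whole group. The answer also governs the a priori estimates and the isolated singularities of local solutions.

Let $\G$ have step $r$ and homogeneous dimension $M$, and let $X=(X_1,\dots,X_m)$ be a basis of its horizontal layer (see Sect.~\ref{prelim}). The operator in \eqref{LE} is
$$\Dp u=\sum_{i=1}^m X_i\big(|Xu|^{p-2}X_iu\big).$$
We always assume $1<p<M$ and $q>p-1$. By a \emph{solution} in an open set $\Om$ we mean a nonnegative, locally bounded weak solution in the horizontal Sobolev space $S^{1,p}_{\rm loc}(\Om)$. Solutions are continuous, and in each component of $\Om$ they are either positive or identically zero. Three exponents will occur:
$$q_0=\frac{M(p-1)}{M-p},\qquad q_1=\frac{(M-1)(p-1)}{M-1-p},\qquad q_*=\frac{Mp}{M-p}-1,$$
where $q_1=\infty$ if $p\ge M-1$. One has $q_0<\min\{q_1,q_*\}$, and
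\begin{equation}\label{half}
q_1\ge q_*\quad\Longleftrightarrow\quad p\ge M/2 .
\end{equation}

Phuc and Verbitsky \cite{PV} developed the nonlinear potential theory of \eqref{LE} with measure data on arbitrary Carnot groups. They deduced that the inequality $-\Dp u\ge u^q$ has no positive entire solution if $q\le q_0$; see \cite{BCC} for earlier work on the Heisenberg group $\HH^n$ with $p=2$. Already in $\RR^M$ the exponent $q_0$ is optimal for the inequality. For the \emph{equation} in $\RR^M$, however, nonexistence persists for all $q<q_*$. This is the theorem of Gidas and Spruck \cite{GS} for $p=2$ and of Serrin and Zou \cite{SZ} for general $p$.

Much less is known on non-abelian groups. For the sub-Laplacian on $\HH^n$, cylindrically symmetric solutions were treated in \cite{BP} and a part of the range $q_0<q<q_*$ in \cite{Xu}. The whole range was reached by Ma and Ou \cite{MO}, who extended the identity of Jerison and Lee \cite{JL}. The proofs in \cite{GS}, \cite{SZ}, \cite{MO} rest on differential identities adapted to the explicit extremals of the Sobolev inequality. For $p\ne2$ such extremals are not known even on $\HH^1$. Apart from the non-explicit gain given by a compactness argument, we know of no Liouville theorem for unrestricted solutions with $q>q_0$ on a non-abelian group when $p\ne2$, or on a general Carnot group when $p=2$.

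Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of step two, and let $M/2\le p<M$. Then \eqref{LE} has a positive solution in $\G$ if and only if $q\ge q_*$.
\end{theorem}

On $\HH^n$ the range is $n+1\le p<2n+2$. Theorem \ref{main} follows from \eqref{half} and the next two theorems. These hold in any step, provided that
\begin{equation}\label{step}
\Big|\frac1p-\frac12\Big|<\frac1r .
\end{equation}
Condition \eqref{step} is satisfied by every $p$ if $r\le2$, and by $p=2$ on every Carnot group. Put
$$\gamma=\frac{p}{q-p+1}.$$

\begin{theorem}\label{apriori}
Assume \eqref{step}, and let $q<\min\{q_1,q_*\}$. There is a constant $C=C(\G,p,q)$ such that every solution of \eqref{LE} in an open set $\Om\subset\G$ satisfies
\begin{equation}\label{univ}
u(x)\le C\dist(x,\partial\Om)^{-\gamma},\qquad x\in\Om .
\end{equation}
In particular, $u=0$ if $\Om=\G$. Moreover, $\sup_{B_t(x)}u\le C\inf_{B_t(x)}u$ whenever $B_{4t}(x)\subset\Om$.
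\end{theorem}

\begin{theorem}\label{exist}
Assume \eqref{step}, and let $q\ge q_*$. Then \eqref{LE} has a bounded positive solution in $\G$.
\end{theorem}

The case $q=q_*$ of Theorem \ref{exist} is due to Vassilev \cite{Va}. The two theorems also determine the exact range of $q$ in some cases of step three, for instance on the Engel group when $7/2\le p<6$.

If $p<M/2$, Theorems \ref{apriori} and \ref{exist} say nothing about $q_1\le q<q_*$, and we do not settle this interval in general. We can settle it on $\HH^n$ for $p$ near $2$, using the following property of the CR Yamabe equation.
\begin{itemize}
\item[(Y)] Every bounded positive solution of $-\Delta_{\HH^n,\,2}\,U=U^{\frac{M+2}{M-2}}$ in $\HH^n$ is $O(|x|^{2-M})$ at infinity.
\end{itemize}
Here $|x|$ is the distance to the identity. For $n=1$ and $n=2$, such solutions are the Jerison--Lee extremals by \cite{CLMR} and \cite{FV}, so (Y) holds. For the classification in higher dimensions see the recent preprint \cite{Li}.

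\begin{theorem}\label{near2}
Let $\G=\HH^n$ and assume {\rm(Y)}. There is $\ep_n>0$ such that, for $|p-2|<\ep_n$, equation \eqref{LE} has a positive solution in $\HH^n$ if and only if $q\ge q_*$.
\end{theorem}

Each of these Liouville theorems gives a description of isolated singularities. For the Euclidean case see \cite{GS}, \cite{SZ} and \cite{XY}.

\begin{corollary}\label{sing}
Let $q>q_0$, and suppose that \eqref{LE} has no positive solution in $\G$. If $u$ is a solution in $B_1(0)\setminus\{0\}$, then either $u$ extends to a solution in $B_1(0)$, or
$$c\,|x|^{-\gamma}\le u(x)\le C\,|x|^{-\gamma}$$
near $0$, for some constants $c,C>0$.
\end{corollary}

The proof of Theorem \ref{apriori} has two parts. First, a Pohozaev identity shows that $u$ cannot be large on a bounded set which is surrounded by a shell where $u\le 1$. So the points where $u$ is large are linked by long chains, at every scale. Secondly, a descent through the scales shows that the measure $u^q\,dx$ must then be at least one-dimensional. For $q<q_1$ this is incompatible with the Wolff potential estimate.

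Pohozaev identities for the sub-Laplacian go back to \cite{GL} and \cite{GV}. They contain derivatives of $u$ along all layers of $\G$, which we do not know how to control for general $p$. We use fractional difference quotients instead, as Capogna \cite{Ca} and Domokos \cite{Do} did in regularity theory, and take them along the dilations. This is the only source of condition \eqref{step}. In $\RR^M$ with $p=2$, the exponent $q_1$ appears in the work of Quittner and Souplet \cite{QS} on systems, which combines a Pohozaev identity with Sobolev inequalities on spheres as in \cite{So}. Our chain argument replaces those inequalities. The proof of Theorem \ref{near2} uses the sign of the regular part of a Green function, a device from the blow-up analysis of the Yamabe equation (see \cite{LZ}).

Theorem \ref{apriori} is proved at the end of Sect.~\ref{local}. Theorems \ref{exist} and \ref{near2} and Corollary \ref{sing} are proved in Sect.~\ref{global}.

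\section{Preliminaries on Carnot groups}\label{prelim}

For the basic facts in this section see \cite{Fo} and \cite{BLU}. The Lie algebra of $\G$ is stratified as $V_1\oplus\dots\oplus V_r$, and $X_1,\dots,X_m$ are left-invariant vector fields forming a basis of $V_1$. We use exponential coordinates $x=(x_{ij})$, where $i$ is the number of the layer, so that the identity is $0$. Lebesgue measure is invariant under left and right translations. The dilations $\delta_tx=(t^ix_{ij})$ are automorphisms with Jacobian $t^M$, where $M=\sum_i i\dim V_i$.

The Carnot--Carath\'eodory distance $d_{cc}$ is left-invariant, geodesic and homogeneous of degree one, and its closed balls are compact. We write $|x|=d_{cc}(0,x)$, $B_t(x)$ for open balls, and $B_t=B_t(0)$. For $E\subset\G$ we put
$$E_\rho=\{x\in\G:\dist(x,E)<\rho\}.$$
The polynomial $P(x)=\sum|x_{ij}|^{2r!/i}$ is homogeneous of degree $2r!$, and hence comparable to $|x|^{2r!}$.

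The space $S^{1,p}(\Om)$ consists of those $f\in L^p(\Om)$ for which $Xf\in L^p(\Om)$. For $f\in C_0^\infty(\G)$ one has the Sobolev inequality $\|f\|_{q_*+1}\le C\|Xf\|_p$. Equation \eqref{LE} is invariant under left translations and under $u\mapsto t^\gamma u\circ\delta_t$.

We denote the flow of dilations and its generator by
$$\tau_hf=f\circ\delta_{e^h},\qquad Zf=\frac{d}{dh}\tau_hf\Big|_{h=0}.$$
Then
\begin{equation}\label{tau}
X\tau_hf=e^h\tau_hXf,\qquad \int g\,\tau_hf\,dx=e^{-Mh}\int f\,\tau_{-h}g\,dx .
\end{equation}

\begin{lemma}\label{frac}
Let $E\subset B_L$ and $0<\rho'<\rho''\le1$. There are $h_0,C>0$, depending only on $\G,p,L,\rho',\rho''$, such that for $|h|\le h_0$ we have $\delta_{e^h}E_{\rho'}\subset E_{\rho''}$ and
$$\|\tau_hf-f\|_{L^p(E_{\rho'})}\le C|h|^{1/r}\|Xf\|_{L^p(E_{\rho''})},\qquad f\in S^{1,p}(E_{\rho''}).$$
\end{lemma}

\begin{proof}
Let $x\in B_{L+1}$ and $x'=\delta_{e^h}x$. The coordinates of $x^{-1}x'$ are $O(h)$, so $d_{cc}(x,x')\le t:=C|h|^{1/r}$. Take $h_0$ so small that $3t<\rho''-\rho'$. Since $B_t(x)\subset B_{2t}(x')$, for $x\in E_{\rho'}$ we have
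$$|f(x')-f(x)|^p\le C\fint_{B_{2t}}\big(|f(xy)-f(x)|^p+|f(x'y)-f(x')|^p\big)\,dy .$$
Integration along a horizontal curve from $0$ to $y\in B_{2t}$, together with the right invariance of the measure, gives
$$\|f(\cdot\,y)-f\|_{L^p(E_{\rho'+t})}\le 2t\|Xf\|_{L^p(E_{\rho''})}.$$
It remains to integrate the first inequality over $x\in E_{\rho'}$.
\end{proof}

We also need the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, in the following form.

\begin{lemma}\label{doubling}
Let $L>0$, and let $F\ge0$ be continuous on the closure of $B=B_{2L/F(x)}(x)$, where $F(x)>0$. Then there is a point $y$ such that $F(y)\ge F(x)$, $B_{L/F(y)}(y)\subset B$, and $F\le2F(y)$ in $B_{L/F(y)}(y)$.
\end{lemma}

\begin{proof}
Start with $y=x$. As long as the last property fails, move to a point of $B_{L/F(y)}(y)$ at which $F$ is more than doubled. The balls $B_{2L/F(y)}(y)$ decrease, and the process stops because $F$ is bounded on $B$.
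\end{proof}

\section{Solutions and supersolutions on Carnot groups}\label{super}

Write $\A(\xi)=|\xi|^{p-2}\xi$. We use the following interior estimates of Capogna, Danielli and Garofalo.

\begin{theorem}[\cite{CDG}]\label{CDG}
Let $u\in S^{1,p}_{\rm loc}(B_{2t}(x))$.

{\rm(i)} Suppose that $u\ge0$, $-\Dp u=Vu^{p-1}$, and $t^p\big(\fint_{B_{2t}(x)}|V|^\theta\big)^{1/\theta}\le L$ for some $\theta>M/p$. Then $\sup_{B_t(x)}u\le C\inf_{B_t(x)}u$, where $C=C(\G,p,\theta,L)$.

{\rm(ii)} If $\Dp u$ is bounded, then $u$ is continuous. If $|u|+t^p|\Dp u|\le L$, then $|u(y)-u(z)|\le C(d_{cc}(y,z)/t)^{a}$ for $y,z\in B_t(x)$, where $C,a>0$ depend only on $\G,p,L$.
\end{theorem}

Solutions of \eqref{LE} are $p$-superharmonic. For this notion see \cite{HKM} and \cite[Sect.~3]{PV}. The Wolff potential of a measure $\mu\ge0$ is
$$\W^t\mu(x)=\int_0^t\Big[\frac{\mu(B_\rho(x))}{\rho^{M-p}}\Big]^{\frac1{p-1}}\frac{d\rho}\rho,\qquad 0<t\le\infty .$$

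\begin{theorem}[\cite{TW}; see also \cite{HKM}, \cite{PV}]\label{TW}
Let $u\ge0$ be $p$-superharmonic in $B_{3t}(x)$, and let $\mu=-\Dp u$. Then
\begin{equation}\label{wolff}
c\,\W^t\mu(x)\le u(x)\le C\inf_{B_t(x)}u+C\,\W^{2t}\mu(x).
\end{equation}
For $0<\ell<\frac{M(p-1)}{M-1}$ one has the weak Harnack inequality
\begin{equation}\label{weakH}
\Big(\fint_{B_t(x)}(u+t|Xu|)^\ell\,dy\Big)^{1/\ell}\le C\inf_{B_t(x)}u .
\end{equation}
The constants depend only on $\G$, $p$ and $\ell$.
\end{theorem}

\begin{remark}\label{compact}
Suppose that $-\Dp u_k=f_k$, with $u_k$ and $f_k$ locally uniformly bounded. By Theorem \ref{CDG}(ii) and the Caccioppoli inequality, a subsequence converges to some $u$ locally uniformly and weakly in $S^{1,p}_{\rm loc}$. Testing with $\eta(u_k-u)$, where $\eta$ is a cut-off function, shows that the gradients converge strongly. So one can pass to the limit in the equation.

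In the proof of Theorem \ref{near2} we let $p=p_k\to2<M$. The constants in Theorem \ref{CDG} and in \eqref{weakH} come from Moser's iteration and are uniform for $p$ near $2$. If $Xu_k$ is bounded in $L^\ell_{\rm loc}$ for some $\ell>1$, then
\begin{equation}\label{pto2}
|Xu_k|^{p_k-2}Xu_k-Xu_k\to0\quad\text{in }L^1_{\rm loc},
\end{equation}
because $\big||\xi|^{p_k-2}\xi-\xi\big|/(1+|\xi|^\ell)\to0$ uniformly in $\xi$. So one can pass to the limit in this case as well.
\end{remark}

Put
$$d=M-\gamma q,\qquad \sigma=\frac{M-p}{p-1}.$$
Then $d<1$ if and only if $q<q_1$. Each of the inequalities $d>0$, $\gamma<\sigma$, $q\sigma>M$ is equivalent to $q>q_0$. The next estimate is the form for balls of the capacity bounds in \cite{PV}.

\begin{lemma}\label{morrey}
If $u$ is a solution of \eqref{LE} in $B_{13t}(x)$, then
$$\int_{B_t(x)}u^q\,dy\le C_0\,t^d,\qquad C_0=C_0(\G,p,q).$$
\end{lemma}

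\begin{proof}
Denote the integral by $I$. The lower bound in \eqref{wolff}, with radius $4t$, gives $u\ge c\,(t^{p-M}I)^{1/(p-1)}$ in $B_t(x)$. Hence $I\ge c\,t^M(t^{p-M}I)^{q/(p-1)}$, which is the assertion.
\end{proof}

\section{A Pohozaev identity and a priori estimates}\label{local}

In this section we assume \eqref{step}. We begin with the slightly more general equation
\begin{equation}\label{LEK}
-\Dp u=K(x)\,u^q,
\end{equation}
where $K\ge0$ is smooth. Let $s=\min\{p,2\}$, $\bar s=\max\{p,2\}$ and $p'=p/(p-1)$. For a solution $u$ of \eqref{LEK} we set
$$w_h=\tau_hu-u,\qquad F_h=\A(X\tau_hu)-\A(Xu),\qquad D_h=F_h\cdot Xw_h\ge0 .$$

\begin{lemma}\label{besov}
There is $\alpha=\alpha(p,r)\in(1/s,1)$ with the following property. Let $E\subset B_L$ and $0<\rho\le1$. Let $u$ be a solution of \eqref{LEK} in $E_\rho$ such that $u$, $K$ and $|ZK|$ are at most $L$ there. Then for $|h|\le h_0$,
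$$\|w_h\|_{L^p(E_{\rho/2})}\le C|h|^\alpha,\qquad \int_{E_{\rho/2}}D_h\,dx\le C|h|^{s\alpha},$$
and $\|F_h\|_{L^{p'}(E_{\rho/2})}\le C|h|^{(s-1)\alpha}$. Here $h_0,C>0$ depend only on $\G,p,q,L,\rho$.
\end{lemma}

\begin{proof}
Each estimate below holds on a set $E_{\rho'}$ with $\rho/2<\rho'<\rho$, and its right-hand side is taken over a slightly larger set of the same kind. We shrink $\rho'$ and $h_0$ only a bounded number of times, and omit these sets from the notation.

Let $G_h=|Xu|+|X\tau_hu|$. By the Caccioppoli inequality, $\|G_h\|_p\le C$. The elementary inequalities
$$D_h\ge c\,G_h^{p-2}|Xw_h|^2,\qquad |F_h|\le C\,G_h^{p-2}|Xw_h|,\qquad |Xw_h|\le G_h$$
give
\begin{equation}\label{pointwise}
|F_h|\le C\,D_h^{1-1/s}G_h^{p/s-1},\qquad |Xw_h|\le C\,D_h^{1/\bar s}G_h^{1-p/\bar s}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{norms}
\|F_h\|_{p'}\le C\|D_h\|_1^{1-1/s},\qquad \|Xw_h\|_p\le C\|D_h\|_1^{1/\bar s}.
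\end{equation}

The function $\tau_hu$ satisfies $-\Dp\tau_hu=e^{ph}\tau_h(Ku^q)$. Since $\min\{q,1\}\ge s-1$,
$$|e^{ph}\tau_h(Ku^q)-Ku^q|\le C\big(|h|+|w_h|^{s-1}\big).$$
Subtract the two equations and test with $\eta^sw_h$, where $\eta$ is a Lipschitz cut-off function. By \eqref{pointwise},
$$\int\eta^sD_h\,dx\le C\Big(\int\eta^sD_h\,dx\Big)^{1-1/s}\|w_h\|_p+C|h|\,\|w_h\|_p+C\|w_h\|_p^s .$$
As $s\le 2$ and $\|w_h\|_p\le C$, it follows that
\begin{equation}\label{cacc}
\|D_h\|_1\le C\big(\|w_h\|_p+|h|\big)^s .
\end{equation}

Suppose now that $\|w_h\|_p\le C|h|^a$ for some $a\in[0,1)$. This is true for $a=0$. Lemma \ref{frac} applied to $w_h$, together with \eqref{norms} and \eqref{cacc}, yields
$$\|\tau_hw_h-w_h\|_p\le C|h|^{\frac1r+\frac{sa}{\bar s}} .$$
We have the identity
\begin{equation}\label{second}
w_{2h}-2w_h=\tau_hw_h-w_h .
\end{equation}
Thus, if $0\le a'<1$ and $a'\le\frac1r+\frac{sa}{\bar s}$, then
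$$\|w_h\|_p\le\tfrac12\|w_{2h}\|_p+C|h|^{a'},$$
with both norms taken over the same set. Iterating until $2^j|h|$ is comparable to $h_0$, and summing $\sum_j2^{j(a'-1)}$, we get $\|w_h\|_p\le C|h|^{a'}$.

The iterates of $a\mapsto\frac1r+\frac{sa}{\bar s}$ starting from $0$ increase to $a_*=[r(1-s/\bar s)]^{-1}$, where $a_*=\infty$ if $p=2$. By \eqref{step},
$$s\,a_*=\Big(r\Big|\frac1p-\frac12\Big|\Big)^{-1}>1 .$$
Fix $\alpha$ with $1/s<\alpha<\min\{1,a_*\}$. After finitely many steps we obtain $\|w_h\|_p\le C|h|^\alpha$. The other two bounds follow from \eqref{cacc} and \eqref{norms}.
\end{proof}

For $p$ near $2$ and $q$ in a compact subset of $(1,\infty)$, one can take $\alpha=3/4$, and the constants in this proof are uniform.

Lemma \ref{besov} does not say that $Zu$ is a function. But the orders of differentiability of $u$ and $\A(Xu)$ add up to $s\alpha>1$. This is enough to make sense of the product $Zu\,\A(Xu)$ which occurs in the Pohozaev identity. Put
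$$\beta=\frac{M-p}{p},\qquad \kappa=\frac{M}{q+1}-\beta ,$$
so that $\kappa>0$ if and only if $q<q_*$.

\begin{proposition}\label{poho}
Let $u$ be a solution of \eqref{LEK} in $\Om$, and let $\phi\in C_0^\infty(\Om)$. Set
$$g=\A(Xu)\cdot X\phi,\qquad J(h)=\int g\,w_h\,dx .$$
Then $J'(0)$ exists, and
\begin{equation}\label{P1}
\int\phi\Big(\kappa K+\frac{ZK}{q+1}\Big)u^{q+1}dx=\PP(u,\phi),
\end{equation}
where
\begin{equation}\label{P2}
\PP(u,\phi)=\int\Big(\frac{|Xu|^p}{p}-\frac{Ku^{q+1}}{q+1}\Big)Z\phi\,dx-\beta\int g\,u\,dx-J'(0).
\end{equation}

Suppose in addition that $E=\supp X\phi\subset B_L$, that $E_\rho\subset\Om$ for some $0<\rho\le1$, and that $u$, $K$ and $|ZK|$ are at most $L$ in $E_\rho$. Then
\begin{equation}\label{P3}
\Big|J'(0)-\frac{J(h)}h\Big|\le C|h|^{s\alpha-1}\quad(0<|h|\le h_0),\qquad |\PP(u,\phi)|\le C,
\end{equation}
where $h_0$ and $C$ depend only on $\G,p,q,L,\rho$ and $\|\phi\|_{C^2}$.
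\end{proposition}

The point of \eqref{P3} is that the constant does not depend on the size of $u$ outside $E_\rho$.

\begin{proof}
By convexity,
$$0\le\tfrac1p|X\tau_hu|^p-\tfrac1p|Xu|^p-\A(Xu)\cdot Xw_h\le D_h .$$
Since $u$ is locally bounded, on $\supp\phi$ we also have
$$\Big|\frac{(\tau_hu)^{q+1}-u^{q+1}}{q+1}-u^qw_h\Big|\le C|w_h|^s .$$
Apply Lemma \ref{besov} to the set $\supp\phi$, with constants that may depend on $u$. The integrals of both right-hand sides are $O(|h|^{s\alpha})=o(h)$. Testing \eqref{LEK} with $\phi w_h$, we therefore find
\begin{align*}
J(h)&=\int\phi Ku^qw_h\,dx-\int\phi\,\A(Xu)\cdot Xw_h\,dx\\
&=\int\phi K\,\frac{(\tau_hu)^{q+1}-u^{q+1}}{q+1}\,dx-\int\phi\,\frac{|X\tau_hu|^p-|Xu|^p}{p}\,dx+o(h).
\end{align*}
By \eqref{tau} the dilation can be moved onto the smooth functions $\phi K$ and $\phi$. Hence $J'(0)$ exists, and
$$J'(0)=-\int\big(M\phi K+Z(\phi K)\big)\frac{u^{q+1}}{q+1}\,dx+\int\Big(\beta\phi+\frac{Z\phi}p\Big)|Xu|^p\,dx .$$
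Testing \eqref{LEK} with $\phi u$ gives $\int\phi|Xu|^p=\int\phi Ku^{q+1}-\int gu$, and \eqref{P1} follows.

To prove \eqref{P3}, apply Lemma \ref{besov} to $E=\supp X\phi$. Since $\A(X\tau_hu)=e^{(p-1)h}\tau_h\A(Xu)$, the bound for $F_{-h}$ gives
$$\|e^{-Mh}\tau_{-h}g-g\|_{p'}\le C|h|^{(s-1)\alpha}.$$
For small $h$ the function on the left is supported in $E_{\rho/2}$. By \eqref{second} and \eqref{tau},
$$|J(2h)-2J(h)|=\Big|\int\big(e^{-Mh}\tau_{-h}g-g\big)w_h\,dx\Big|\le C|h|^{s\alpha}.$$
Divide by $2h$, replace $h$ by $2^{-j}h$, and sum over $j\ge1$. As $s\alpha>1$, this gives the first bound in \eqref{P3}. Taking $h=h_0$ we get $|J'(0)|\le C$. Finally, $\phi$ is locally constant outside $E$, so the two integrals in \eqref{P2} extend over $E$ only. They are bounded by the Caccioppoli inequality.
\end{proof}

\begin{corollary}\label{decay}
Let $q\ge q_0$, and let $K$ and $ZK$ be bounded on $\G$. Suppose that $\kappa K+\frac{ZK}{q+1}$ is either positive a.e.\ or negative a.e. If $u$ is a solution of \eqref{LEK} in $\G$ and $u=O(|x|^{-\sigma})$ at infinity, then $u=0$.
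\end{corollary}

\begin{proof}
Fix $0\le\phi\in C_0^\infty(B_3)$ with $\phi=1$ in $B_2$. For $R\ge1$ the function $R^\sigma u\circ\delta_R$ solves \eqref{LEK} with the coefficient $K_R=R^{M-q\sigma}K\circ\delta_R$. This function, $K_R$ and $ZK_R$ are bounded outside $B_1$, uniformly in $R$. By \eqref{P1}, \eqref{P3} and a change of variables,
$$R^\sigma\int_{B_{2R}}\Big|\kappa K+\frac{ZK}{q+1}\Big|u^{q+1}\,dx\le C .$$
Now let $R\to\infty$.
\end{proof}

We return to equation \eqref{LE}. The next lemma says that a high peak of a subcritical solution cannot stand alone.

\begin{lemma}\label{alt}
Let $q<q_*$, let $k\ge1$ be an integer, and put $A=16k$. There is $N_k=N_k(\G,p,q)$ such that, for every solution $u$ of \eqref{LE} in $B_{2At}(x)$, at least one of the following holds:
\begin{itemize}
\item[(a)] $N_k^{-1}u(x)\le u\le N_k\,t^{-\gamma}$ in $B_t(x)$;
\item[(b)] $B_{At}(x)$ contains $k$ disjoint balls $B_t(x_j)$ with $u(x_j)\ge t^{-\gamma}$.
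\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $t=1$. Call a finite sequence $0=y_0,y_1,\dots,y_l$ in $B_{2A}$ a \emph{chain} if $d_{cc}(y_{i-1},y_i)<4$ and $u(y_i)\ge1$ for $1\le i\le l$. Let $S$ be the set of all points of all chains, so that $0\in S$.

Suppose that some chain leaves $B_A$. For $1\le j\le k$, let $x_j$ be its first point with $|x_j|\ge8j$. Then $|x_j|<8j+4$. The balls $B_1(x_j)$ are disjoint and lie in $B_A$, so (b) holds.

Otherwise $S\subset B_A$. By the definition of $S$,
\begin{equation}\label{shell}
u(y)<1\quad\text{whenever}\quad 0<\dist(y,S)<4 .
\end{equation}
Fix $0\le\zeta\in C_0^\infty(B_{1/2})$ with integral $1$, and let
$$\phi(y)=\int_{S_{5/2}}\zeta(z^{-1}y)\,dz .$$
Then $\phi\ge0$, $\phi=1$ in $S_2\supset B_2$, $\phi=0$ outside $S_3$, and $\|\phi\|_{C^2}\le C(\G,k)$. By \eqref{shell}, $u<1$ in the $1$-neighborhood of $\supp X\phi$. Proposition \ref{poho} with $K=1$ gives
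$$\kappa\int_{B_2}u^{q+1}\,dy\le C(\G,p,q,k).$$
Since $q<q_*$, we have $\kappa>0$ and $\theta:=\frac{q+1}{q+1-p}>\frac Mp$. Thus $V=u^{q-p+1}$ is bounded in $L^\theta(B_2)$, and $\inf_{B_1}u$ is bounded too. Now (a) follows from Theorem \ref{CDG}(i).
\end{proof}

By applying this alternative at smaller and smaller scales, we obtain a converse to Lemma \ref{morrey}.

\begin{lemma}\label{density}
Let $q<\min\{q_1,q_*\}$. There is $c_0=c_0(\G,p,q)>0$ such that, if $u$ is a solution of \eqref{LE} in $B_{2R}(x)$ and $u(x)\ge R^{-\gamma}$, then
$$\int_{B_R(x)}u^q\,dy\ge c_0R^d .$$
\end{lemma}

\begin{proof}
Since $d<1$, we can fix $k$ such that $k\ge A^d$, where $A=16k$. Let $c_0=|B_1|A^{-M}N_k^{-q}$, and suppose that the assertion fails for the pair $(x,R)$.

Apply Lemma \ref{alt} with $t=R/A$. In case (a) we would have
$$\int_{B_R(x)}u^q\,dy\ge|B_t|\,N_k^{-q}R^{-\gamma q}=c_0R^d .$$
So (b) holds, and at least one of the $k$ disjoint balls satisfies
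$$\int_{B_t(x_j)}u^q\,dy<\frac{c_0R^d}{k}\le c_0t^d .$$
Moreover, $u(x_j)\ge t^{-\gamma}$, $B_t(x_j)\subset B_R(x)$ and $B_{2t}(x_j)\subset B_{2R}(x)$. Thus the assertion also fails for the pair $(x_j,R/A)$.

Repeating the argument, we find for every $i$ a point of $B_R(x)$ at which $u\ge(R/A^i)^{-\gamma}$. This is impossible, since $u$ is bounded in $B_R(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{apriori}}]
Let $C_0$ and $c_0$ be the constants of Lemmas \ref{morrey} and \ref{density}. Since $d<1$, we can choose a new integer $k$ such that $k\,c_0>C_0A^d$, where $A=16k$. Let $B_{13At}(x)\subset\Om$. If alternative (b) of Lemma \ref{alt} held, those two lemmas would give
$$k\,c_0t^d\le\int_{B_{At}(x)}u^q\,dy\le C_0A^dt^d,$$
which is false. Hence (a) holds, and $u(x)\le N_kt^{-\gamma}$. Letting $t$ increase to $\dist(x,\partial\Om)/(13A)$, we obtain \eqref{univ}, and $u=0$ if $\Om=\G$.

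If $B_{4t}(x)\subset\Om$, then \eqref{univ} gives $u^{q-p+1}\le Ct^{-p}$ in $B_{2t}(x)$. The Harnack inequality now follows from Theorem \ref{CDG}(i).
\end{proof}

\section{Entire solutions and isolated singularities}\label{global}

To construct supercritical solutions, we solve a family of problems with a decaying coefficient. Corollary \ref{decay} forces this family to blow up, and the limit profile is the desired solution.

\begin{proof}[{\bf Proof of Theorem \ref{exist}}]
Let $K=(1+P)^{-M}$, where $P$ is the polynomial of Sect.~\ref{prelim}. Then $K$ is comparable to $(1+|x|)^{-2r!M}$, and
\begin{equation}\label{K}
|X\log K|\le\frac{C}{1+|x|},\qquad -CK\le ZK<0\quad\text{in }\G\setminus\{0\}.
\end{equation}

\emph{Step 1: approximate problems.} For $0\le f\le 2K$, let $\mathcal Sf$ be the unique minimizer of $\frac1p\int|Xu|^p-\int fu$ in the completion of $C_0^\infty(\G)$ for the norm $\|Xu\|_p$. It is a nonnegative continuous solution of $-\Dp u=f$. It belongs to $L^{q_*+1}(\G)$, so its infimum is $0$. Letting $t\to\infty$ in \eqref{wolff}, we get
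\begin{equation}\label{Sf}
c\,\W^\infty f\le\mathcal Sf\le C\,\W^\infty f\le C(1+|x|)^{-\sigma}.
\end{equation}

Let $\mathcal C$ be the set of continuous functions $v$ with $0\le v\le1$ which tend to $0$ at infinity, with the uniform norm. For $0<\ep\le1$ define
$$T_\ep v=\frac{\mathcal S\big(K(v^q+\ep)\big)}{\big\|\mathcal S\big(K(v^q+\ep)\big)\big\|_\infty},\qquad v\in\mathcal C .$$
By \eqref{Sf} the denominator is at least $c\,\ep^{1/(p-1)}$. By \eqref{Sf} and Theorem \ref{CDG}(ii), $T_\ep\mathcal C$ is a relatively compact subset of $\mathcal C$. Since $\mathcal S$ is continuous from the dual of $L^{q_*+1}$ to $L^{q_*+1}$, this compactness also shows that $T_\ep$ is continuous. Schauder's theorem yields $u_\ep\in\mathcal C$, $\lambda_\ep>0$ and $x_\ep\in\G$ such that
$$-\Dp u_\ep=\lambda_\ep K(u_\ep^q+\ep),\qquad u_\ep(x_\ep)=1,\qquad u_\ep\le C\lambda_\ep^{\frac1{p-1}}(1+|x|)^{-\sigma}.$$

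\emph{Step 2: $\lambda_\ep\to\infty$ as $\ep\to0$.} The last two relations show that $\lambda_\ep\ge c>0$. Suppose that $\lambda_\ep\to\lambda<\infty$ along a sequence. Then a subsequence of $u_\ep$ converges uniformly to a solution of $-\Dp u=\lambda Ku^q$ with $\max u=1$ and $u=O(|x|^{-\sigma})$. Since $\kappa\le0$ and $ZK<0$ a.e., this contradicts Corollary \ref{decay}.

\emph{Step 3: blow-up.} Put $R_\ep=1+|x_\ep|$ and $t_\ep=(\lambda_\ep K(x_\ep))^{-1/p}$. We claim that $t_\ep/R_\ep\to0$. Otherwise, along a sequence, $|\Dp u_\ep|\le CR_\ep^{-p}$ in $B_{R_\ep/2}(x_\ep)$. By Theorem \ref{CDG}(ii), $u_\ep\ge1/2$ in $B_{cR_\ep}(x_\ep)$. By \eqref{weakH}, $u_\ep\ge c$ in the ball $B_{R_\ep}(x_\ep)$, which contains $B_1$. Then \eqref{wolff} gives $1\ge u_\ep(0)\ge c\,\lambda_\ep^{1/(p-1)}$, contrary to Step 2. This proves the claim.

The functions $v_\ep(y)=u_\ep(x_\ep\,\delta_{t_\ep}y)$ satisfy $0\le v_\ep\le1=v_\ep(0)$ and
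$$-\Dp v_\ep=\frac{K(x_\ep\,\delta_{t_\ep}y)}{K(x_\ep)}\,(v_\ep^q+\ep).$$
By the claim and \eqref{K}, the quotient tends to $1$ locally uniformly. By Remark \ref{compact}, a subsequence converges to a solution $v$ of \eqref{LE} in $\G$ with $v\le1=v(0)$.
\end{proof}

In view of \eqref{half}, this also completes the proof of Theorem \ref{main}. We next record the usual consequence of Lemma \ref{doubling}.

\begin{remark}\label{blow}
Suppose that \eqref{univ} fails for every $C$. This is so, in particular, if \eqref{LE} has a positive solution in $\G$. Then for every $L$ we can apply Lemma \ref{doubling} to $F=u^{1/\gamma}$ for a suitable solution $u$. Rescaling at the point $y$ gives a solution $v$ in $B_L$ with $v(0)=1$ and $v\le2^\gamma$. By Remark \ref{compact}, letting $L\to\infty$ produces a solution in $\G$ with the same two properties. This argument does not use \eqref{step}.
\end{remark}

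\begin{proof}[{\bf Proof of Theorem \ref{near2}}]
Existence for $q\ge q_*$ is given by Theorem \ref{exist}. Suppose that there are $p_k\to2$ and $q_k<q_*(p_k)$ for which \eqref{LE} has a positive solution $u_k$ in $\HH^n$. By Remark \ref{blow} we may assume that $u_k(0)=1$ and $u_k\le2^{\gamma}$. Here and below $\gamma$, $\sigma$, $d$ are computed from $p_k$ and $q_k$, and $k$ is large.

Theorem \ref{apriori} shows that $q_k\ge q_1(p_k)$. After passing to a subsequence, $q_k\to q\in(1,\frac{M+2}{M-2}]$, and $u_k$ converges locally uniformly to a bounded positive solution $U$ of $-\Delta_{\HH^n,\,2}\,U=U^q$. It is smooth by hypoellipticity. By \cite{MO} there is no positive solution for $1<q<\frac{M+2}{M-2}$. Hence $q=\frac{M+2}{M-2}$, and
$$\sigma\to M-2,\qquad q_k\sigma\to M+2,\qquad d\to\tfrac{M-2}2>0 .$$
By (Y), $U=O(|x|^{2-M})$ and $m_0=\int U^q\,dx<\infty$. Let $\mu_k=u_k^{q_k}dx$. Let $\Gamma$ be the fundamental solution of $-\Delta_{\HH^n,\,2}$, which is positive and homogeneous of degree $2-M$ \cite{Fo}.

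\emph{Step 1: decay up to a large radius.} There is $\ep_0>0$, independent of $k$, such that
\begin{equation}\label{quantum}
u_k(x)\ge t^{-\gamma}\quad\Longrightarrow\quad\mu_k(B_{2t}(x))\ge3\ep_0 .
\end{equation}
Indeed, Lemma \ref{doubling} with $L=1$ gives a ball $B_\rho(y)\subset B_{2t}(x)$, with $\rho=u_k(y)^{-1/\gamma}\ge1/2$, in which $u_k\le2^\gamma\rho^{-\gamma}$. By Theorem \ref{CDG}(i), $\mu_k(B_\rho(y))\ge c\rho^d\ge c$.

Choose $R_0$ and $\Lambda$ such that
$$\int_{B_{R_0}}U^q\,dx>m_0-\ep_0,\qquad \Lambda>m_0\inf_{B_1}\Gamma,\qquad \Lambda>\sup_{\rho>0}\Big(\rho^{M-2}\inf_{B_\rho}U\Big).$$
Let $R_k\le\infty$ be the supremum of all $R$ such that
\begin{equation}\label{stop}
\mu_k(B_\rho)\le m_0+\ep_0\quad\text{and}\quad\rho^\sigma\inf_{B_\rho}u_k\le\Lambda\qquad\text{for }0<\rho\le R .
\end{equation}
Since $u_k\to U$ locally uniformly, $R_k\to\infty$ and $\mu_k(B_{R_k}\setminus B_{R_0})\le2\ep_0$. By \eqref{quantum},
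$$u_k(x)<(|x|/4)^{-\gamma}\qquad\text{for }2R_0\le|x|\le R_k/2 .$$
If $4R_0\le|x|\le R_k/4$, Theorem \ref{CDG}(i) now gives $u_k\ge c\,u_k(x)$ in $B_{|x|/4}(x)$. Applying \eqref{weakH} in $B_{2|x|}$ and then \eqref{stop}, we obtain
\begin{equation}\label{neck}
u_k(x)\le C|x|^{-\sigma}\qquad\text{for }4R_0\le|x|\le R_k/4 .
\end{equation}
Corollary \ref{decay} with $K=1$ shows that $R_k<\infty$. Therefore equality holds in one of the two conditions in \eqref{stop} at $\rho=R_k$.

\emph{Step 2: the limit at scale $R_k$.} Let $v_k=R_k^\sigma u_k\circ\delta_{R_k}$. It solves \eqref{LEK} with exponents $p_k,q_k$ and the constant coefficient $K_k=R_k^{M-q_k\sigma}\to0$. The measure $\nu_k=K_kv_k^{q_k}dx$ satisfies $\nu_k(E)=\mu_k(\delta_{R_k}E)$.

Since $\inf_{B_1}v_k\le\Lambda$, inequality \eqref{weakH} bounds $v_k$ in $S^{1,\ell}_{\rm loc}(\HH^n)$ for some $\ell>1$. Along a subsequence, $v_k\to v\ge0$ weakly in this space. By \eqref{pto2}, $\nu_k$ converges weakly to $\nu=-\Delta_{\HH^n,\,2}\,v$. By \eqref{neck}, $\mu_k(B_{R_k/4}\setminus B_\rho)\le C/\rho$ for large $\rho$, while $\mu_k(B_\rho)\to\int_{B_\rho}U^q$. So the restriction of $\nu$ to $B_{1/4}$ is the point mass $m_0$ at $0$. Consequently
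$$v=m_0\Gamma+H,$$
where $H$ is superharmonic in $\HH^n$ and harmonic in $B_{1/4}$. Since $H\ge-m_0\Gamma$, the minimum principle gives $H\ge0$.

The equality in \eqref{stop} implies that $\nu(\overline{B_1})\ge m_0+\ep_0$, or that $v\ge\Lambda$ a.e.\ in $B_1$. In either case $H\not\equiv0$. By the strong minimum principle, $H(0)>0$.

\emph{Step 3: the sign of $\PP$.} Fix $0\le\phi\in C_0^\infty(B_{1/8})$ with $\phi=1$ near $0$. Since $q_k$ is subcritical, \eqref{P1} gives $\PP(v_k,\phi)\ge0$. We claim that $\PP(v_k,\phi)$ converges to
$$\PP(v,\phi)=\frac12\int|Xv|^2Z\phi\,dx-\int(\beta v+Zv)\,Xv\cdot X\phi\,dx,$$
where now $\beta=\frac{M-2}2$.

By \eqref{neck} and Theorem \ref{CDG}(ii), $v_k\to v$ uniformly in a neighborhood of $\supp X\phi$. By \eqref{pto2}, $|Xv_k|^{p_k-2}Xv_k\to Xv$ weakly in $L^1$ there. Hence the term $\int g\,v_k$ converges, and so does $J(h)$ for each fixed small $h$. The first bound in \eqref{P3} is uniform in $k$, so $J'(0)$ converges as well. Finally, testing the equations for $v_k$ and $v$ with $v_kZ\phi$ and $vZ\phi$ shows that $\int|Xv_k|^{p_k}Z\phi\to\int|Xv|^2Z\phi$. This proves the claim, and so $\PP(v,\phi)\ge0$.

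On the other hand, let $0<t<1$. Apply \eqref{P1} in $B_{1/4}\setminus\{0\}$, with $K=0$, to the function $\phi-\phi\circ\delta_{1/t}$. This gives $\PP(v,\phi\circ\delta_{1/t})=\PP(v,\phi)$. After a change of variables,
$$t^{2\beta}\PP(v,\phi)=\PP(t^{2\beta}v\circ\delta_t,\phi)=\PP(m_0\Gamma+t^{2\beta}H\circ\delta_t,\phi).$$
As $t\to0$ we have $H\circ\delta_t\to H(0)$ in $C^1$ near $\supp\phi$. Also $\int X\Gamma\cdot X\phi\,dx=1$. So the right-hand side equals
$$\PP(m_0\Gamma,\phi)-t^{2\beta}\beta\,m_0H(0)+o(t^{2\beta}).$$
It follows that $\PP(m_0\Gamma,\phi)=0$ and $\PP(v,\phi)=-\beta\,m_0H(0)<0$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{sing}}]
By Remark \ref{blow}, estimate \eqref{univ} holds, so $u\le C|x|^{-\gamma}$ near $0$. Since $q>q_0$, a point has zero Bessel capacity $C_{p,\,q/(q-p+1)}$. By the removability theorem \cite[Theorem 1.3]{PV}, $u$ extends to a $p$-superharmonic function which satisfies \eqref{LE} in $B_1$ in the sense of distributions. Put $\psi(\rho)=\rho^\gamma\inf_{B_\rho}u$, which is continuous in $\rho$. Theorem \ref{CDG}(i) and \eqref{weakH} give
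\begin{equation}\label{psi}
\psi(|x|)\le|x|^\gamma u(x)\le C_1\psi(|x|)
\end{equation}
for small $|x|$, with $C_1=C_1(\G,p,q)$.

We claim that there is $\ep=\ep(\G,p,q)>0$ such that a solution in a punctured ball $B_\rho\setminus\{0\}$ with $u\le\ep|x|^{-\gamma}$ extends to a solution in $B_\rho$. By scaling, take $\rho=1$. Fix $0<a<p/q$. For $0<b<1$ put
$$f_b=|x|^{-a}+b|x|^{-\gamma},\qquad N_b=\sup_{B_1\setminus\{0\}}u/f_b<\infty .$$
Then $u^q\le\ep^{q-p+1}|x|^{-p}(N_bf_b)^{p-1}$. Since $0<a<\gamma<\sigma$, splitting the Wolff integral at radius $|x|/2$ gives $\W^\infty(|x|^{-p}f_b^{p-1})\le Cf_b$. Use \eqref{wolff} with $t=1/4$ for $|x|<1/4$, and the assumed bound for $|x|\ge1/4$. We obtain
$$N_b\le C+C\ep^{\frac{q-p+1}{p-1}}N_b .$$
For small $\ep$ this bounds $N_b$ independently of $b$, so $u\le C|x|^{-a}$. As $aq<p$, another application of \eqref{wolff} shows that $u$ is bounded. A bounded $p$-superharmonic function belongs to $S^{1,p}_{\rm loc}$, and the claim follows.

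Let $\ep'=\ep/C_1$. If $\liminf_{\rho\to0}\psi(\rho)>0$, then \eqref{psi} gives the two-sided estimate. If $\psi\le\ep'$ near $0$, the claim shows that $u$ extends. In the remaining case there are $\rho_k<R_k\to0$ such that
$$\psi(\rho_k)\to0,\qquad \psi\le\ep'\ \text{ on }[\rho_k,R_k],\qquad \psi(R_k)=\ep' .$$
Since $\psi(R_k)\le(R_k/\rho_k)^\gamma\psi(\rho_k)$, we have $R_k/\rho_k\to\infty$. A subsequence of $R_k^\gamma u\circ\delta_{R_k}$ therefore converges to a solution $v$ in $\G\setminus\{0\}$ with $\ep'\le v\le\ep|x|^{-\gamma}$ in $B_1\setminus\{0\}$. By the claim, $v$ extends to a positive solution in $\G$. This contradicts the hypothesis.
\end{proof}

\end{document}
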